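\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lap}{\Delta_{\mathrm{hyp}}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pardeg}{deg_{par}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
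\numberwithin{equation}{section}

\title[Lyapunov exponents and effective counting]{Lyapunov exponents, holomorphic subbundles and effective counting of bad points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the formula expressing a sum of Lyapunov exponents of a flat bundle over a hyperbolic curve as the degree of a holomorphic subbundle plus the density of the preimage of a hyperplane under its developing map. For strongly irreducible monodromy we prove this formula with an error term, on curves with or without cusps. The error saves a power of the area of the disc when the top exponent is simple, and it is stretched exponential in the radius in general.

We then determine exactly for which hyperplanes the cusps destroy the power saving. We also show that irreducible monodromy alone does not give such estimates.
\end{abstract}

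\maketitle

\section{Introduction}

The Lyapunov exponents of a flat bundle over a hyperbolic curve are the rates at which flat sections grow along a typical geodesic. They come from an ergodic theorem, and closed formulas for them are rare. The basic one concerns weight one variations of Hodge structures, where the sum of the positive exponents is a normalized degree of the Hodge bundle \cite{EKZ}. For general flat bundles, Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} showed that the normalized degree of a holomorphic subbundle of rank $k$ is still a lower bound for the sum of the first $k$ exponents.

The difference between the two sides is related to zeros of holomorphic functions. Let $C=\overline C\setminus\Delta$ be a hyperbolic Riemann surface of finite area and curvature $-4$. Let $\cV$ be a flat bundle over $C$ with non-expanding cusp monodromy, meaning that the eigenvalues of the monodromy around the cusps have modulus one. Let $\cE\subset\cV$ be a holomorphic subbundle of rank $k$ which extends to the Deligne extension, so that its parabolic degree is defined. A flat section $u$ of $\bigwedge^k\cV^\vee$ over $\HH$ has a \emph{bad locus}, the set of points where it vanishes on $\det\cE$. We denote by $N(t,u)$ the number of bad points, with multiplicity, in a disc $D_t$ of radius $t$ with fixed center. Costantini \cite[Theorems 1 and 2]{Cos} proved that, for almost every center and almost every $u$,
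\begin{equation}\label{eq:cos}
\sum_{i=1}^k\lambda_i\ \ge\ \frac{2\pardeg(\cE)}{\deg\Omega^1_{\overline C}(\log\Delta)}+\pi\lim_{T\to\infty}\frac1T\int_0^T\frac{N(t,u)}{\vol(D_t)}\,dt ,
\end{equation}
with equality if $C$ is compact and $\bigwedge^k\cV$ is irreducible. He conjectured that the mean over $t$ can be omitted.

For parabolic projective structures, Deroin and Dujardin \cite{DeD} had obtained the equality without the mean. They used an equidistribution theorem of Bonatti and G\'omez-Mont \cite{BG}, whose unique ergodicity statement was extended to higher rank in \cite{BEW}. Daniel and Deroin \cite{DaD}, over compact K\"ahler manifolds, and recently Yu and Zhang \cite{YZ}, over curves with cusps, express the difference between exponents and degree through a harmonic current. These results give no speed of convergence. We do not know of one in the literature, even for projective structures on compact curves.

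In this paper we prove the formula with an error term. Let $\cW\subset\bigwedge^k\cV$ be the smallest flat subbundle containing $\det\cE$, and let $\Lambda$ be its top exponent. Only the restriction of $u$ to $\cW$ matters, so we take $u$ in the space $W$ of flat sections of $\cW^\vee$ over $\HH$. We call $\cW$ \emph{strongly irreducible} if it is irreducible on every finite cover of $C$. We call $u$ \emph{Liouville} if it is approximated faster than any double exponential by sections with extra vanishing at a cusp (Definition \ref{def:liouville}). Liouville sections form a null set, which is empty if $C$ is compact.

\begin{theorem}\label{thm:1}
Assume that $\cW$ is strongly irreducible. There is $\beta\in(0,1]$, with $\beta=1$ if $\Lambda$ is a simple exponent of $\cW$, such that the following holds. For every center and every $u\ne0$ which is not Liouville, there is $c>0$ with
\begin{equation}\label{eq:main}
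\Lambda=\frac{2\pardeg(\cE)}{\deg\Omega^1_{\overline C}(\log\Delta)}+\pi\,\frac{N(t,u)}{\vol(D_t)}+O\big(e^{-ct^\beta}\big).
\end{equation}
If $C$ is compact, the constants are independent of $u$ and of the center.
\end{theorem}

If $\bigwedge^k\cV$ is irreducible, then $\Lambda=\lambda_1+\dots+\lambda_k$. If moreover $\lambda_k>\lambda_{k+1}$, then $\Lambda$ is simple. Strong irreducibility is then automatic, since the irreducible summands on a Galois cover all have the same exponents. In this case $N(t,u)$ is determined up to $O(\vol(D_t)^{1-\epsilon})$.

The second theorem describes what happens for the remaining sections. Let $N^{\low}(t,u)$ count the bad points in $D_t$ whose height in the cusps is at most $e^t$.

\begin{theorem}\label{thm:2}
Assume that $\cW$ is strongly irreducible.
\begin{enumerate}
\item With $N^{\low}$ in place of $N$, the estimate \eqref{eq:main} holds for all $u\neq0$, uniformly in $u$ and for centers in compact sets.
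\item With $o(1)$ in place of the error term, \eqref{eq:main} holds for all $u\ne0$.
\item If $\Lambda$ is simple, then \eqref{eq:main} holds with $\beta=1$ and some $c>0$ if and only if $u$ is not Liouville.
\end{enumerate}
\end{theorem}

The irreducibility assumed in \cite{Cos} does not suffice for estimates of this quality.

\begin{theorem}\label{thm:3}
Over every compact hyperbolic curve there are an irreducible flat bundle of rank two and a line subbundle with the following property. For all $u$ outside two lines, the error in \eqref{eq:main} is not $O(t^{-a})$ for any $a>1/2$.
\end{theorem}

We do not know whether $\beta=1$ is possible for all strongly irreducible $\cW$ with a multiple top exponent.

\subsection{Structure of the paper}
In Section \ref{sec:setup} we set the notation and describe the bad locus near the cusps.

In Section \ref{sec:ld} we prove large deviation estimates and deduce that the Oseledets subspaces are H\"older continuous in measure. These are versions for the geodesic flow of results of Le Page and Guivarc'h on random products of matrices, see \cite{BQ}.

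In Section \ref{sec:equi} we show that large circles equidistribute in the flat projective bundle with a rate. For a simple top exponent this reduces to mixing on $T^1C$. In general a compact extension appears. We treat it through its stable and unstable holonomies and a Solovay--Kitaev estimate, as Dolgopyat \cite{Dol} did for uniformly hyperbolic systems.

In Section \ref{sec:main} we give applications and prove Theorems \ref{thm:1} and \ref{thm:2}. As in \cite{EKMZ,Cos}, the starting point is Green's formula for the seminorm defined by $\cE$.

Finally, in Section \ref{sec:example} we prove Theorem \ref{thm:3} and state the question left open.

\section{Parabolic flat bundles and the bad locus}\label{sec:setup}

In this section we fix norms on flat bundles and give a piecewise linear model for the seminorm of $\cE$ in the cusps.

\subsection{Notation}
Except in Section \ref{sec:appl}, we work from now on in curvature $-1$. This doubles radii, multiplies areas by four and halves exponents. We put $\lambda=\Lambda/2$ and $\chi=\deg\Omega^1_{\overline C}(\log\Delta)$. The formula to be proved becomes
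\[
2\pi N(t,u)/\vol(D_t)\approx\lambda-\pardeg(\cE)/\chi ,
\]
and $N^{\low}$ counts points of height at most $e^{t/2}$. The letters $K$ and $c$ denote large and small positive constants. They may change from line to line and do not depend on $u$.

Write $C=\Gamma\backslash\HH$, $G=\mathrm{PSL}_2(\RR)$ and $X=\Gamma\backslash G$, with the Haar probability measure on $X$. The groups $A$, $U$, $\bar U$ consist of the maps
\[
a_t(z)=e^{-t}z,\qquad n_x(z)=z+x,\qquad \bar n_b(z)=z/(1+bz).
\]
They satisfy $n_xa_t=a_tn_{xe^t}$ and $\bar n_ba_t=a_t\bar n_{be^{-t}}$. The geodesic $ga_t(i)$ runs from $g^-=g(\infty)$ to $g^+=g(0)$. We denote by $\nu_z$ the visual probability measure seen from $z$, and by $S_tF(z)$ the mean of $F$ over the circle of radius $t$ around $z$.

For each parabolic fixed point $\xi$ we choose a coordinate $x+iy$ in which $\xi=\infty$ and its stabilizer is generated by $z\mapsto z+1$. The horoballs $\cH_\xi=\{y>1\}$ are disjoint. The \emph{height} $\hgt$ equals $y$ on $\cH_\xi$ and $1$ elsewhere. Fix $o\in\HH$ outside the horoballs, and set
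\[
d_\xi=d(o,\cH_\xi),\qquad B_t(F)=e^{-t}\int_{D_t(o)}F .
\]
We use three elementary facts. There are at most $Ke^d$ points $\xi$ with $d_\xi\le d$. A $\Gamma$-invariant function $F\geq0$ satisfies $B_t(F)\le K\int_CF$, since each orbit has at most $Ke^t$ points in $D_t(o)$. Finally, the horocycle at height $y$ in $\cH_\xi$ meets $D_t(o)$ only if $d_\xi+\log y\le t$, and then in a segment of Euclidean length
\begin{equation}\label{eq:length}
\le K\,(y\,e^{t-d_\xi})^{1/2}.
\end{equation}

\subsection{Norms and Oseledets subspaces}
Let $V$ be a representation of $\Gamma$ with non-expanding cusp monodromy. We choose smooth equivariant Hermitian norms $\|\cdot\|_z$ such that the derivatives of positive order of $\log\|v\|_z$ are bounded uniformly in $z$ and $v\ne0$. In a cusp with monodromy $T_se^{N}$ one can take $\|v\|_z=|y^{-J/2}e^{-xN}v|$. Here $J$ commutes with $T_s$, we have $[J,N]=2N$, and $T_s$ is unitary for $|\cdot|$. These norms are integrable, so they compute the exponents.

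We write $\|\cdot\|_g=\|\cdot\|_{g(i)}$. For a subspace $F$ we put $\dist_z(v,F)=\|v\bmod F\|_z/\|v\|_z$, and we use the same symbol for the induced distance between subspaces of equal dimension.

For almost every $\xi\in\partial\HH$, the vectors that grow more slowly than the top exponent along rays towards $\xi$ form a subspace $E^<(\xi)$. We let $E^+(\eta)$ be the annihilator of the subspace $E^<(\eta)$ of the dual representation, which has the same spectrum. Then $E^+(g^-)$ is the top Oseledets subspace at $g$, and $V=E^+(g^-)\oplus E^<(g^+)$ for almost every $g$. We denote by $\pi_g$ the projection onto the first summand.

\subsection{The bad locus}
Let $e$ be a local generator of $\det\cE$. Near a cusp we take a generator of its extension, and we let $w$ be the parabolic weight. Choose a smooth metric on $\det\cE$ with $|e|=e^{-2\pi wy}$ in the horoballs. For $0\neq u\in W$ put
\[
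\varphi_u=\log\frac{|u(e)|}{|e|},\qquad p_u=\log\|u\|-\varphi_u .
\]
By the definition of $\cW$, the function $u(e)$ is not identically zero. If $Z_u$ is the counting measure of its zeros, then
\begin{equation}\label{eq:PL}
\Lap\varphi_u=2\pi Z_u+\Theta .
\end{equation}
The curvature $\Theta$ is a smooth function with compact support on $C$, and its mean value is $\pardeg(\cE)/\chi$.

In $\cH_\xi$ there is a convergent expansion
\[
e^{-2\pi iwz}u(e)=\sum_{\alpha\ge0}P_{u,\alpha}(z)e^{2\pi i\alpha z}.
\]
The $P_{u,\alpha}$ are polynomials of bounded degree, and the exponents $\alpha$ are real and lie in finitely many classes modulo $\mathbb Z$. The least $\alpha$ with $P_{u,\alpha}\ne0$ is the \emph{order} of $u$ at $\xi$. It takes finitely many values on $W$, and the smallest is $0$. Let $W_\xi^{>\alpha}\subsetneq W$ be the subspace of sections of order greater than $\alpha$. With $\alpha$ running over the orders that occur, define
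\[
\Phi_{\xi,z}(y)=\min_\alpha\big(2\pi\alpha y-\log\dist_z(u,W^{>\alpha}_\xi)\big).
\]

\begin{lem}\label{lem:cusp}
If $z=x+iy\in\cH_\xi$ and $y\geq K$, then
\[
p_u(z)\ge\Phi_{\xi,z}(y)-K\log y,\qquad
\int_{|\zeta|\le1}|p_u(z+\zeta)-\Phi_{\xi,z}(y)|^2\,|d\zeta|^2\le K\log^2y .
\]
\end{lem}

\begin{proof}
By equivariance we may take $\xi$ in a finite set and $0\le x\le1$. Then $\|\cdot\|_z$ agrees with a fixed norm up to a factor $y^{O(1)}$. Choose a basis $v_j$ adapted to the filtration by order, with orders $\alpha_j$. The leading polynomials of basis vectors of equal order are linearly independent. For $u=\sum c_jv_j$ put $\mu=\max_j|c_j|e^{-2\pi\alpha_jy}$. Then $\mu=\|u\|_z\,e^{-\Phi_{\xi,z}(y)}y^{O(1)}$.

For $|\zeta|<2$, the value of $e^{-2\pi iwz}u(e)$ at the point $z+\zeta$ is
\[
\sum_\alpha Q_\alpha(\zeta)e^{2\pi i\alpha\zeta}+O(\mu e^{-cy}),
\]
where the largest coefficient of the polynomials $Q_\alpha$ has size $\mu y^{O(1)}$. The functions $\zeta^le^{2\pi i\alpha\zeta}$ are linearly independent. After division by this coefficient we therefore obtain, for large $y$, members of a compact family of nonzero holomorphic functions. On the unit disc their logarithmic moduli are bounded above and bounded in $L^2$.
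\end{proof}

Put $Y_{\xi,\alpha}=-\log\dist_o(u,W_\xi^{>\alpha})\in[0,\infty]$, and let $Y_\xi$ be the largest finite number among these. Let $\Phi$ be the function equal to $\Phi_{\xi,o}(y)$ on each $\cH_\xi$. As a function of $y$ it is concave and piecewise linear, with slopes in a fixed finite set, and $0\le\Phi\le\min(Ky,Y_{\xi,0})$. If $Y_\xi>0$, comparing the linear functions shows that its last break point lies in $[cY_\xi,KY_\xi]$. If $Y_\xi=0$, it has no break point.

The norms at $z$ and at $o$ differ by a factor at most $e^{Kd(o,z)}$. Hence Lemma \ref{lem:cusp}, together with compactness in the thick part, gives for $t\ge1$ and $y_0\ge K$
\begin{equation}\label{eq:model}
B_t\big(|p_u-\Phi|\one_{\hgt\ge y_0}\big)\le Kt/y_0,\qquad
B_t\big(p_u^2\one_{\hgt\le y_0}\big)\le K(y_0+t)^2 .
\end{equation}

\begin{defn}\label{def:liouville}
The section $u$ is \emph{Liouville} if $\sup_\xi \log(1+Y_\xi)/(1+d_\xi)=\infty$.
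\end{defn}

This notion does not depend on $o$ or on the norms, and it is unchanged on finite covers. By the Borel--Cantelli lemma, almost no $u$ is Liouville.

\section{Large deviations and regularity of Oseledets subspaces}\label{sec:ld}

In this section we make the Oseledets theorem quantitative. We denote by $z_t$ the point at distance $t$ from $z$ on the ray towards $\xi$.

\begin{lem}\label{lem:ld}
Let $V$ have non-expanding cusp monodromy and top exponent $\lambda_V$, and let $\epsilon>0$. For all $z$, $t$ and $v\ne0$,
\[
\nu_z\big\{\xi:\|v\|_{z_t}>e^{(\lambda_V+\epsilon)t}\|v\|_z\big\}\le K\hgt(z)^{1/2}e^{-ct}.
\]
If $V$ is irreducible, the same bound holds for the event $\|v\|_{z_t}<e^{(\lambda_V-\epsilon)t}\|v\|_z$.
\end{lem}

\begin{proof}
We first show that, for irreducible $V$, each $v\ne0$ lies outside $E^<(\xi)$ for almost every $\xi$. Let $V'$ be a maximal subspace such that $\{\xi:V'\subset E^<(\xi)\}$ has positive measure. The sets attached to distinct translates of $V'$ are essentially disjoint. The pairs of points lying in a common set form a $\Gamma$-invariant subset of $(\partial\HH)^2$ of positive measure. It has full measure because the geodesic flow is ergodic. Hence $V'$ is invariant, and so $V'=0$.

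We treat the two assertions together, with the signs $+$ and $-$, and put $\lambda'=\pm\lambda_V$. Let $\ell\geq0$ be a smooth function on $C$ equal to $\log\hgt$ high in the cusps, where $\Lap\ell=-1$. Put $F_v=\pm\log\|v\|+K_1\ell$. Then $\Lap F_v$ is a bounded continuous function on the projective bundle over $C$. For large $K_1$ it is at most $\lambda'$ outside a compact set. By the Oseledets theorem and the previous paragraph,
\begin{equation}\label{eq:pointwise}
\limsup_{t\to\infty}t^{-1}S_tF_v(z)\le\lambda'\qquad\text{for all }z,v .
\end{equation}

Let $\cG_L$ be convolution with the Green function of the disc of radius $L$, so that $\cG_L\Lap=S_L-1$. It is a positive combination of the $S_t$ with total mass $m_L=L+O(1)$. We claim that
\[
\limsup_{L\to\infty}\ \sup_{z,v}\ m_L^{-1}\cG_L\Lap F_v(z)\le\lambda'.
\]
Indeed, $m_L^{-1}\cG_L$ evaluated at any points $(z_L,[v_L])$ defines probability measures $\mu_L$ on the projective bundle. Let $\mu$ be a vague limit. Since $\cG_L(S_t-1)=\cG_t(S_L-1)$ is bounded independently of $L$, the measure $\mu$ is invariant under every $S_t$. Thus $\mu(\Lap F)=m_t^{-1}\mu(S_tF-F)$, and \eqref{eq:pointwise} gives $\mu(\Lap F-\lambda')\le0$. As $(\Lap F-\lambda')^+$ has compact support, the claim follows.

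For a large fixed $L$, the function $\tilde F=m_L^{-1}\cG_LF_v$ therefore satisfies $\Lap\tilde F\le\lambda'+\epsilon/3$. Moreover $\tilde F-F_v$ and $\nabla\tilde F$ are bounded uniformly in $v$. For small $a>0$ the function $h=e^{a\tilde F}$ then satisfies $\Lap h\le\kappa h$ with $\kappa=a(\lambda'+2\epsilon/3)>-1/4$.

Let $\psi>0$ be the radial solution of $\Lap\psi=\kappa\psi$ with $\psi(0)=1$. The derivative of $\psi^2\sinh t\cdot(S_th/\psi)'$ is non-positive, so $S_th(z)\le\psi(t)h(z)$. Finally $\psi(t)\le Ke^{st}$, where $s(s+1)=\kappa$ and hence $s\le\kappa$. Chebyshev's inequality concludes the proof if $aK_1\le1/2$.
\end{proof}

From now until the end of Section \ref{sec:main} we assume that $W$ is strongly irreducible, and we put $r=\dim E^+$.

\begin{lem}\label{lem:holder}
There is $c_0>0$ such that the following holds for all $z$ and $0\neq v\in W$.
\begin{enumerate}
\item Outside a set of $\xi$ of $\nu_z$-measure at most $K\hgt(z)^{1/2}e^{-ct}$, we have
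\[
\|v\|_{z_t}\ge e^{(\lambda-c_0)t}\|v\|_z,\qquad \|v'\|_{z_t}\le Ke^{(\lambda-2c_0)t}\|v'\|_z\quad\text{for all }v'\in E^<(\xi).
\]
\item $\nu_z\{\xi:\dist_z(v,E^<(\xi))\le\delta\}\le K\hgt(z)^{1/2}\delta^c$.
\item $\int_X\dist_g\big(E^<(g^+),E^<((gn_x)^+)\big)\,dg\le K|x|^c$ for $|x|\le1$.
\end{enumerate}
The same holds for $W^\vee$. In particular, (3) holds with $E^+$, $g^-$, $\bar n_b$ in place of $E^<$, $g^+$, $n_x$.
\end{lem}

\begin{proof}
We may assume $r<\dim W$. Let $\lambda'<\lambda$ be the next exponent. Let $s_1\ge s_2\ge\cdots$ be the singular values of the identity from $\|\cdot\|_z$ to $\|\cdot\|_{z_t}$. Apply the upper bound of Lemma \ref{lem:ld} to bases of $W$ and $\bigwedge^{r+1}W$. Apply the lower bound to an irreducible summand of the semisimple representation $\bigwedge^rW$ with top exponent $r\lambda$. Outside a set of the size allowed in (1), we get at all times $t'\ge t$
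\[
s_1\le Ke^{(\lambda+\epsilon)t'},\qquad s_r\ge c\,e^{(\lambda-r\epsilon)t'},\qquad s_{r+1}\le Ke^{(\lambda'+2\epsilon)t'}.
\]
The span of the singular directions of index greater than $r$ moves by at most $Ks_{r+1}/s_r$ when the endpoint moves by a bounded distance. It therefore converges to $E^<(\xi)$, and at time $t$ it is within $Ke^{-(\lambda-\lambda'-(r+2)\epsilon)t}$ of its limit. For small $\epsilon$ this gives the second inequality in (1). The first is Lemma \ref{lem:ld}.

The same comparison gives (3), because the geodesics of $g$ and $gn_x$ stay at bounded distance until time $\log(1/|x|)$, and $\hgt^{1/2}$ is integrable. Finally, if $\dist_z(v,E^<(\xi))\le\delta$, the two inequalities in (1) contradict each other for $t=c\log(1/\delta)$ and small $\delta$. This proves (2).
\end{proof}

\section{Effective equidistribution in the projective bundle}\label{sec:equi}

In this section we prove that the direction of $u$, seen from a large circle, has a limiting distribution, and we bound the speed of convergence. Passing to a finite cover only changes heights by bounded factors. We may thus assume that the real Zariski closure $H$ of the monodromy in $\mathrm{PGL}(W)$ is Zariski connected. Since $W$ is irreducible, $H$ is semisimple.

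\subsection{The frame bundle}
We use the following known fact: for a Zariski dense integrable representation of $\Gamma$ in a semisimple real algebraic group, the Lyapunov vector lies in the open Weyl chamber. See \cite[\S5]{BF}. It also follows from \cite[Theorem 10.9]{BQ} by Furstenberg's discretization, as in \cite{EM}.

Let $Z$ be the centralizer of a maximal split torus of $H$. Let $W_0\subset W$ be the highest restricted weight space, with inclusion $\iota$ and weight projection $\mathrm{pr}\colon W\to W_0$. By the fact just quoted, $\dim W_0=r$. The image $M$ of $Z$ in $\mathrm{PGL}(W_0)$ is compact and Zariski connected, hence connected. It acts irreducibly by highest weight theory, so it is semisimple. It is trivial if $r=1$.

We call the elements of
\[
\cF=H\iota\subset\PP\Hom(W_0,W)\qquad\text{and}\qquad\cF^*=\mathrm{pr}\,H\subset\PP\Hom(W,W_0)
\]
\emph{frames} and \emph{coframes}. Both sets are compact by the Iwasawa decomposition. The composition $\phi^*\phi$ of a coframe and a frame is either zero or an element of $M$. This is clear on the open Bruhat cell, and it follows in general by density. In particular, two frames with the same image differ by an element of $M$.

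The subspaces $E^+$ and $E^<$ are limits of spans of singular directions. By the Cartan decomposition, almost every $E^+(\eta)$ is therefore the image of a frame, and almost every $E^<(\xi)$ is the kernel of a coframe. For such a frame and coframe at $g$ we have $\pi_g=\phi(\phi^*\phi)^{-1}\phi^*$. So $\pi_g$ sends frames to frames, or to zero.

Let $\hat X$ be the quotient by $\Gamma$ of the set of pairs $\hat g=(g,\phi)$, where $\phi$ is a frame with image $E^+(g^-)$. It is a measurable principal $M$-bundle over $X$ with a natural probability measure. We define
\[
\hat ga_t=(ga_t,\phi),\qquad \hat gn_x=(gn_x,\phi),\qquad \hat g\bar n_b=(g\bar n_b,\pi_{g\bar n_b}\phi).
\]
These flows preserve the measure and commute with $M$. The flow $a_t$ normalizes the other two as it does in $G$.

Call a function $F\ge0$ \emph{tame} if $\{F>T\}$ has measure at most $KT^{-c}$. Call a family $F_\delta\geq0$ \emph{polynomially small} if $\int\min(1,F_\delta)\le K\delta^c$. Multiplying a polynomially small family by uniformly tame functions keeps it polynomially small.

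The height is tame. So are the condition numbers of frames and coframes for $\|\cdot\|_g$, which are at most $K\hgt^K$ by compactness and equivariance. The norm of $\pi_g$ is tame as well. Indeed $\phi^*\phi$ is conformal, so
\[
\|\pi_g\|_g\le K\hgt(g)^K/\dist_g(v,E^<(g^+))\qquad\text{for any }0\neq v\in E^+(g^-).
\]
Apply this at $gn_x$, $0\le x\le1$, with $v$ independent of $x$, and use Lemma \ref{lem:holder}(2).

\subsection{A spectral gap}
The representation of $G$ on the functions of mean zero in $L^2(X)$ has no almost invariant vectors. Its smooth matrix coefficients decay polynomially along $U$ \cite{Rat}.

We also use the following form of the Solovay--Kitaev estimate \cite[Theorem 6]{Var}. For a probability measure $\mu$ on the compact connected semisimple group $M$, let $\mathrm{gap}_R(\mu)$ be the minimum of $1-\|\sigma(\mu)\|$ over the nontrivial irreducible representations $\sigma$ with highest weight of norm at most $R$. There are $R_0$ and $a$, depending only on $M$, such that
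\begin{equation}\label{eq:SK}
\mathrm{gap}_R(\mu)\ge c\;\mathrm{gap}_{R_0}(\mu)\log^{-a}R\qquad(R\ge R_0).
\end{equation}

Let $L^2_R$ be the space of functions of mean zero on $\hat X$ whose $M$-types have highest weight of norm at most $R$. Put
\[
T_Uf(\hat g)=\int_0^1f(\hat gn_x)\,dx,\qquad T_{\bar U}f(\hat g)=\int_0^1f(\hat g\bar n_b)\,db .
\]

\begin{lem}\label{lem:gap}
For large $R$, the norm of $T_UT_{\bar U}$ on $L^2_R$ is at most $1-c\log^{-2a}R$.
\end{lem}

\begin{proof}
Trivialize $\hat X\cong X\times M$ measurably. Consider a random product of elements taken alternately from $U$ and $\bar U$. The first group is chosen at random, the length is geometrically distributed and at least three, and the parameters are independent Gaussians. Such a word sends $(g,m_0)$ to $(g',mm_0)$. For Haar distributed $g$, the law of $(g,g')$ is equivalent to the product measure. Let $\mu_{g,g'}$ be the conditional law of $m$, and let $\Sigma_{g,g'}$ be its support.

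We first show that $\Sigma_{g,g'}=M$ almost everywhere. The measure class of words is closed under inversion and concatenation. Hence, almost everywhere,
\[
\Sigma_{g',g}=\Sigma_{g,g'}^{-1},\qquad \Sigma_{g',g''}\Sigma_{g,g'}\subset\Sigma_{g,g''}.
\]
Fix a generic $g_0$. Let $M_1$ be the smallest closed subgroup containing $\Sigma_{g_0,g}^{-1}\Sigma_{g_0,g}$ for almost every $g$. The two relations show that $\Sigma_{g_0,g}$ is a single coset $s(g)M_1$, and that
\begin{equation}\label{eq:coset}
\Sigma_{g,g'}=s(g')M_1s(g)^{-1}.
\end{equation}
These cosets form a reduction $\hat X_1$ of $\hat X$ to $M_1$ which is invariant under $U$ and $\bar U$.

The set $\hat X_1a_t$ is another such reduction. By \eqref{eq:coset} it equals $\hat X_1\tau(t)$ for some $\tau(t)$ normalizing $M_1$, and $\tau$ is a homomorphism modulo $M_1$. Let $M_2$ be the closed group generated by $M_1$ and the $\tau(t)$. Then $M_2/M_1$ is abelian, and $\hat X_1M_2$ is invariant under $A$, $U$ and $\bar U$.

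By this invariance, the set $\mathcal R(g)$ of frames in $\hat X_1M_2$ over $g\in G$ depends only on $g^-$. Likewise, the set of coframes $\phi^{-1}\pi_g$ with $\phi\in\mathcal R(g)$ depends only on $g^+$. So there is a coframe $\phi^*$ with $\phi^*\mathcal R(\eta)\subset M_2$ for almost every $\eta$. The smallest real algebraic set containing almost all $\mathcal R(\eta)$ is invariant under $\Gamma$, hence under $H$, and so it contains $\cF$. The compact group $M_2$ is real algebraic, and every element of $M$ has the form $\phi^*\phi$. Therefore $M_2=M$. Since $M$ is perfect, $M_1=M$ as claimed.

It suffices to prove the lemma for one $M$-type $\sigma$ at a time. The operator then acts on functions $F\colon X\to V_\sigma$. Suppose $\|F\|_2=1$ and $\|T_UT_{\bar U}F\|_2\ge1-\epsilon$. For a unitary flow with mean $T$ over $[0,1]$, the orbit of $F$ has variance $\|F\|_2^2-\|TF\|_2^2$. It follows, first for $\bar U$ and then for $U$, that an element with parameter $x$ moves $F$ by at most $K(1+|x|)\sqrt\epsilon$. The gap on $X$ settles the case of trivial $\sigma$.

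For nontrivial $\sigma$, the gap on $X$ gives $\||F|-1\|_2\le K\sqrt\epsilon$. For the random word we also have $\mathbb E\,|\sigma(m)^{-1}F(g')-F(g)|^2\le K\epsilon$. Averaging over $m$ and combining the two bounds, we get
\[
\mathbb E\,\big(1-\|\sigma(\mu_{g,g'})\|\big)^2\le K\epsilon .
\]
As $\mu_{g,g'}$ has full support, $\mathrm{gap}_{R_0}(\mu_{g,g'})>0$ almost everywhere. Now \eqref{eq:SK} gives $\epsilon\ge c\log^{-2a}R$.
\end{proof}

\subsection{Equidistribution}
Put $\beta=1$ if $r=1$, and $\beta=1/(2a+2)$ otherwise. An \emph{observable} is a bounded $\Gamma$-invariant function $\Psi$ on $G\times\PP(W)$ which is Lipschitz in $g$ for a left invariant metric and Lipschitz in $v$ for $\dist_g$. Let $\|\Psi\|$ be the sum of its supremum norm and these two Lipschitz constants. For $w\in\PP(W_0)$ define
\[
f_w(g,\phi)=\Psi(g,\phi w),\qquad \bar\Psi(w)=\int_{\hat X}f_w .
\]

\begin{lem}\label{lem:decay}
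The function $f_{w,t}(\hat g)=\int_0^1f_w(\hat gn_xa_t)\,dx$ satisfies
\[
\|f_{w,t}-\bar\Psi(w)\|_2\le K\|\Psi\|e^{-ct^\beta}.
\]
\end{lem}

\begin{proof}
Assume $\|\Psi\|\le1$ and write $f=f_w-\bar\Psi(w)$ and $f_t=f_{w,t}-\bar\Psi(w)$. The function $f$ is Lipschitz along $A$ and $U$, and it is Lipschitz along $M$ with constant $K\hgt^K$. Let $\pi$ be any projection onto $E^+((g\bar n_b)^-)$. Then
\begin{equation}\label{eq:proj}
\|\pi\phi-\phi\|\le(1+\|\pi\|)\,\dist_g\big(E^+(g^-),E^+((g\bar n_b)^-)\big)\,\|\phi\| .
\end{equation}
By Lemma \ref{lem:holder}(3), it follows that $\|f(\cdot\,\bar n_b)-f\|_2\le K|b|^c$.

If $r=1$, then $\hat X=X$. Convolution on $G$ at scale $\delta$ changes $f$ by at most $K\delta^c$ in $L^2$ and gives Sobolev norms $O(\delta^{-K})$. The squared norm of $f_t$ is an average of matrix coefficients of $n_{(x-x')e^t}$. Hence $\|f_t\|_2\le K\delta^c+K\delta^{-K}e^{-ct}$, and we take for $\delta$ a small power of $e^{-t}$.

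Now let $r>1$. For $0\le x\le1$ and $|b|\le1/2$ we have $\bar n_bn_x=n_{x'}a_s\bar n_{b'}$ in $G$, where
\[
x'=x/(1+bx),\qquad b'=b/(1+bx),\qquad s=2\log(1+bx).
\]
On $\hat X$ the two sides produce the frames $\pi_{g\bar n_b}\phi$ and $\pi_{g\bar n_bn_x}\phi$. By \eqref{eq:proj} they differ by an element $m\in M$ whose distance to the identity is polynomially small in $b$. In the identity
\[
f_t(\hat g\bar n_b)=\int_0^1f\big(\hat g\,n_{x'}\,a_{t+s}\,\bar n_{b'e^{-t}}\,m\big)\,dx
\]
we remove $m$, $\bar n_{b'e^{-t}}$ and $a_s$ in turn, and then change variables from $x$ to $x'$. This gives
\begin{equation}\label{eq:uniform}
\|f_t(\cdot\,\bar n_b)-f_t\|_2\le K|b|^c\qquad\text{uniformly in }t\geq0 .
\end{equation}

For $L\ge1$ put $h=f_t(\cdot\,a_L)$. Then $T_Uh=f_{t+L}+O(e^{-L})$, and \eqref{eq:uniform} gives $\|T_{\bar U}h-h\|_2\le Ke^{-cL}$. The projection $P_R$ onto $L^2_R$ commutes with the flows. So Lemma \ref{lem:gap} yields
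\begin{equation}\label{eq:recursion}
\|P_Rf_{t+L}\|_2\le(1-c\log^{-2a}R)\,\|P_Rf_t\|_2+Ke^{-cL}.
\end{equation}
The regularity of $f$ along $M$ gives $\|(1-P_R)f_t\|_2\le\|(1-P_R)f\|_2\le KR^{-c}$. To bound $f_t$ for large $t$, take $L=\log R=t^\beta$ and iterate \eqref{eq:recursion} $\lfloor t/L\rfloor$ times. Since $1-\beta-2a\beta=\beta$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:equi}
Let $\omega$ be a $C^1$ probability density supported in a fixed compact subset of $G$. For every observable $\Psi$ and every $u\ne0$ there is a number $I$, independent of $t$ and equal to an average of values of $\bar\Psi$, such that
\[
\Big|\int_G\omega(g)\Psi(ga_t,u)\,dg-I\Big|\le K\|\omega\|_{C^1}\|\Psi\|e^{-ct^\beta}.
\]
\end{prop}

\begin{proof}
We omit the factor $\|\omega\|_{C^1}\|\Psi\|$ from the errors. Put $w(\hat g)=[\phi^{-1}\pi_gu]$ and $I=\int\omega(g)\bar\Psi(w(\hat g))\,d\hat g$. Since $u-\pi_gu\in E^<(g^+)$, Lemma \ref{lem:holder}(1) shows that $\dist_{ga_t}(u,\pi_gu)$ is polynomially small in $e^{-t}$. So up to $O(e^{-ct})$ our integral equals
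\[
\int\omega(g)\,f_{w(\hat g)}(\hat ga_t)\,d\hat g .
\]
By Lemma \ref{lem:holder}(2) and (3) and the tameness of $\pi_g$, the distance from $w(\hat gn_x)$ to $w(\hat g)$ is polynomially small in $x$, uniformly in $u$. Substitute $\hat gn_x$ for $\hat g$ and average over $0\le x\le\delta$. Up to $O(\delta^c)$ we obtain
\[
\int\omega(g)\,f_{w',\,t+\log\delta}(\hat ga_{-\log\delta})\,d\hat g ,
\]
where $w'$ is the point closest to $w(\hat g)$ in a $\delta$-net of $\PP(W_0)$. The net has $O(\delta^{-2r})$ points. Applying Lemma \ref{lem:decay} to each of them shows that the last integral is
\[
I+O\big(\delta^c+\delta^{-2r}e^{-c(t+\log\delta)^\beta}\big).
\]
We conclude by taking $\delta=e^{-\epsilon t^\beta}$ with $\epsilon$ small.
\end{proof}

We apply this to densities $\omega$ pulled back from $\HH$. For a function $F$ on $\HH$, the integral is then $\langle F\rangle_t=\int_\HH\omega\,S_tF$.

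\subsection{Non-concentration}
The linear form $\mathbf e\colon v\mapsto v(e)/|e|$ on $W$ is defined up to a phase. By the expansion at the cusps, its norm lies between $c\hgt^{-K}$ and $K\hgt^K$. For the same reason, the function $e^{-p_v(z)}=|\mathbf e(v)|/\|v\|_z$ is locally Lipschitz in $(z,[v])$ with constant $K\hgt^K$.

\begin{lem}\label{lem:nc}
There is $\epsilon_0>0$ such that for $1\le h\le\epsilon_0t^\beta$ and $y_0\ge1$,
\[
B_t\big(\one_{p_u>h}\one_{\hgt\le y_0}\big)\le Ky_0^Ke^{-ch}.
\]
\end{lem}

\begin{proof}
Majorize the indicator by an observable $0\le\Psi\le1$ which is supported in $\{p_v>h-1,\ \hgt\le2y_0\}$ and has $\|\Psi\|\le Ky_0^Ke^h$. By Lemma \ref{lem:holder}(2) for $W^\vee$, the restriction of $\mathbf e$ to $E^+(g^-)$ has norm at least $e^{-h/2}\|\mathbf e\|_g$, outside a subset of $X$ of measure $Ke^{-ch}$.

For unit vectors $l\in W_0^\vee$ and $w\in W_0$, consider the functions $m\mapsto|l(mw)|^2$ on the connected group $M$. They are real analytic, lie in a finite dimensional space, and are nonzero by irreducibility. By compactness their vanishing orders are bounded, so their $\delta$-sublevel sets have measure at most $K\delta^c$. Hence $\bar\Psi(w)\le Ky_0^Ke^{-ch}$ for all $w$.

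For a fixed $\omega$ supported in $D_1(o)$ and for $F\geq0$ we have $B_t(F)\le K\int_0^{t+1}e^{s-t}\langle F\rangle_s\,ds$. Use Proposition \ref{prop:equi} for $s\ge t/2$ and the trivial bound for $s\le t/2$.
\end{proof}

We call $\xi$ \emph{exceptional} for $u$ if $Y_{\xi,0}\ge K_0(1+d_\xi)$, where $K_0$ is a large fixed constant.

\begin{cor}\label{cor:exc}
The sum of $e^{-d_\xi}$ over the exceptional $\xi$ with $d_\xi\ge d$ is at most $Ke^{-cd^\beta}$.
\end{cor}

\begin{proof}
Let $\xi$ be exceptional with $d\le d_\xi\le d+1$ and $d$ large. Put $h=\epsilon d^\beta$ with $\epsilon$ small. Consider the unit disc around the point of height $K_1h$ on the ray from $o$ to $\xi$. On this disc $\dist_z(u,W^{>0}_\xi)\le e^{-d}$, by the choice of $K_0$. For large $K_1$, Lemma \ref{lem:cusp} then gives $p_u>h$ on the disc. These discs are disjoint and lie in $D_{d+\log h+K}(o)$. By Lemma \ref{lem:nc} there are at most $Kh^Ke^{d-ch}$ of them. Now sum over unit intervals of $d$.
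\end{proof}

\section{Main equality with error term}\label{sec:main}

In this section we count separately the bad points below and above height $e^{t/2}$. The center ranges over a compact set.

\begin{thm}\label{thm:low}
For all $u\ne0$ and $t\ge1$,
\[
\Big|2\pi\frac{N^{\low}(t,u)}{\vol(D_t)}-\lambda+\frac{\pardeg(\cE)}{\chi}\Big|\le Ke^{-ct^\beta}.
\]
\end{thm}

\begin{prop}\label{prop:high}
For all $u\neq0$ and $t\ge K$,
\begin{equation}\label{eq:high}
N(t,u)-N^{\low}(t,u)\le Kte^{t/2}+Ke^t\sum_{\substack{\xi\ \mathrm{exceptional}\\ Y_\xi\ge ce^{t/2}}}e^{-d_\xi}.
\end{equation}
If $u$ is Liouville, there are $t_j\to\infty$ with $N(t_j,u)-N^{\low}(t_j,u)\ge e^{(1-o(1))t_j}$.
\end{prop}

These two statements imply Theorems \ref{thm:1} and \ref{thm:2}. Theorem \ref{thm:low} is Theorem \ref{thm:2}(1). For compact $C$ we have $N=N^{\low}$, and uniformity in the center follows by equivariance.

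In general, the sum in \eqref{eq:high} runs over part of a convergent series, by Corollary \ref{cor:exc}. Each term eventually drops out, so the sum tends to zero. This gives Theorem \ref{thm:2}(2). If $u$ is not Liouville, only points with $d_\xi\ge c_ut$ occur for large $t$, where $c_u>0$ depends on $u$. Corollary \ref{cor:exc} then gives Theorem \ref{thm:1}. The last assertion of Proposition \ref{prop:high}, combined with Theorem \ref{thm:low} for $\beta=1$, gives the converse in Theorem \ref{thm:2}(3).

We record some applications before giving the proofs.

\subsection{Applications}\label{sec:appl}
In this subsection the curvature is $-4$. If $W_\xi^{>0}=0$ at all cusps, no $\xi$ is exceptional and \eqref{eq:main} is uniform in $u$. This gives an effective form of the formula of Deroin and Dujardin \cite{DeD}.

\begin{cor}
Let $\mathrm{dev}\colon\HH\to\PP^1$ be the developing map of a parabolic projective structure on $C$. There is $\epsilon>0$ such that, uniformly in $p\in\PP^1$,
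\[
\sharp\big(\mathrm{dev}^{-1}(p)\cap D_t\big)=\frac{\lambda_1-1}{\pi}\vol(D_t)+O\big(\vol(D_t)^{1-\epsilon}\big).
\]
\end{cor}

\begin{proof}
The holonomy is non-elementary \cite{DeD}, so it is strongly irreducible with $r=1$. The square of $\cE$ is the logarithmic canonical bundle, so the degree term equals $1$. At a cusp, $\mathrm{dev}$ is, up to a M\"obius map, the sum of $z$ and a holomorphic function of $e^{2\pi iz}$. Hence every nonzero section has order $0$.
\end{proof}

Partial summation turns the power saving into a meromorphic continuation.

\begin{cor}
Suppose that $\cW$ is irreducible, $\Lambda$ is simple and $u\neq0$ is not Liouville. The series $\sum e^{-2s\,d(o,z)}$ over the bad points extends meromorphically to a half-plane $\operatorname{Re}s>1-\epsilon$. Its only possible pole is a simple one at $s=1$, with residue $\frac14\big(\Lambda-2\pardeg(\cE)/\chi\big)$.
\end{cor}

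\begin{exa}
Let $E_4$ be the Eisenstein series of weight four. The functions $(az+b)E_4'+4aE_4$ form a copy of the standard representation of $\mathrm{SL}_2(\mathbb Z)$ in weight five. Over the modular curve of level three this gives $\Lambda=1$ and degree term $-5$. So for every $u\in\CC$, the function $(z-u)E_4'+4E_4$ has asymptotically $\frac6\pi\vol(D_t)$ zeros in $D_t$.

The section with extra vanishing at the cusp $p/q$ corresponds to $u=p/q$, and $d_{p/q}$ is comparable to $\log q$. Thus the count has a power saving unless $u$ is a real number for which $0<|u-p/q|<\exp(-q^n)$ has a solution with $q\ge2$ for every $n$. For these numbers it has none.
\end{exa}

\subsection{Proof of Theorem \ref{thm:low}}
We may assume that $t$ is large. For a small $\epsilon>0$ put
\[
h=\epsilon t^\beta,\qquad y_0=e^{\epsilon^2t^\beta},\qquad \delta=e^{-\epsilon^3t^\beta}.
\]
We call a quantity \emph{negligible} if it is $O(e^{-ct^\beta})$, uniformly in $u$.

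Choose smooth probability densities $\omega$, supported within distance $\delta$ of the center, and $\kappa$, supported in $[-\delta,\delta]$. We take their derivatives of order at most two to be $O(\delta^{-K})$. Define
\[
\theta(z)=\iint\omega(z')\,\kappa(s)\,\frac{\one_{d(z,z')\le t+s}}{2\pi\sinh(t+s)}\,dz'\,ds .
\]
This function vanishes outside $D_{t+2\delta}$ and is at most $(1+K\delta)/\vol(D_t)$. On $D_{t-2\delta}$ it is at least $(1-K\delta)/\vol(D_t)$. Its first two derivatives are $O(\delta^{-K}e^{-t})$. Green's formula gives
\begin{equation}\label{eq:green}
\int\theta\,\Lap F=\int\kappa(s)\,\partial_t\langle F\rangle_{t+s}\,ds=-\int\kappa'(s)\langle F\rangle_{t+s}\,ds .
\end{equation}

Let $\rho_0$ and $\rho_1$ be smooth cutoff functions of $\log\hgt$ with transition intervals of length one. The function $\rho_0$ rises from $0$ to $1$ starting at $\log y_0$. The function $\rho_1$ falls from $1$ to $0$ at $t/2+O(1)$. Since $Z_u$ is a positive measure, it suffices to show that
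\[
2\pi\int\theta\rho_1\,dZ_u-\lambda+\pardeg(\cE)/\chi
\]
is negligible. The theorem then follows by using the radii $t\pm2\delta$ and cutoffs on either side of height $e^{t/2}$. By \eqref{eq:PL},
\[
2\pi Z_u=\Lap\log\|u\|-\Theta-\Lap\big((1-\rho_0)p_u\big)-\Lap\big(\rho_0(p_u-\Phi)\big)-\Lap(\rho_0\Phi).
\]
We integrate these five terms against $\theta\rho_1$.

The first two terms are bounded functions, so $\rho_1$ can be dropped at a cost $O(e^{-t/2})$. Apply Proposition \ref{prop:equi} to the observable $\frac{d}{ds}\log\|v\|_{ga_s}|_{s=0}$. It shows that $\partial_t\langle\log\|u\|\rangle_t$ converges, with negligible error. The limit is $\lambda$, because $\langle\log\|u\|\rangle_t/t\to\lambda$ by Lemma \ref{lem:ld}. So by \eqref{eq:green} the first term contributes $\lambda$. Next, $\int\theta\Theta$ is a weighted mean of the numbers $\langle\Theta\rangle_s$, with weights proportional to $\sinh s$ for $s$ up to about $t$. By Proposition \ref{prop:equi} it equals $\pardeg(\cE)/\chi$ up to a negligible error.

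On the support of the third term we have $\rho_1=1$. The function $(1-\rho_0)\min(p_v,h)$ is an observable of norm at most $Ky_0^Ke^h$. Since $\int\kappa'=0$, the limit given by Proposition \ref{prop:equi} cancels in \eqref{eq:green}. This part therefore contributes $O(\delta^{-K}y_0^Ke^he^{-ct^\beta})$. By the Cauchy--Schwarz inequality, \eqref{eq:model} and Lemma \ref{lem:nc}, the remainder contributes at most
\[
K\delta^{-K}B_{t+K}\big((p_u-h)^+\one_{\hgt\le3y_0}\big)\le K\delta^{-K}(y_0+t)\,y_0^Ke^{-ch}.
\]
Both bounds are negligible for small $\epsilon$.

In the fourth term we move the Laplacian to $\theta\rho_1$. By \eqref{eq:model} the result is $O(\delta^{-K}t/y_0)$, which is negligible.

On $\cH_\xi$ the fifth term equals $y^2(\rho_0\Phi)''$, with derivatives taken in $y$. The measure $|(\rho_0\Phi)''|$ on the $y$-axis has mass at most $K$. By \eqref{eq:length}, a unit mass at height $y$ contributes at most $Ke^{-(t+d_\xi)/2}y^{1/2}$. It contributes nothing unless $d_\xi+\log y\le t+K$.

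Suppose that $\xi$ is not exceptional and $d_\xi\le t+K$. Then for $y\ge y_0$ the function $\Phi$ equals the constant $Y_{\xi,0}=O(t)$. So the mass is $O(t/y_0)$, and it lies at heights comparable to $y_0$. Summing over $d_\xi\le t-\log y_0+K$ gives a total $O(t/y_0)$.

Suppose that $\xi$ is exceptional. On the support of $\rho_1$ we have $y\le Ke^{t/2}$. So $\xi$ contributes at most $K\min(e^{-d_\xi},e^{-t/4-d_\xi/2})$. The points with $d_\xi\le t/4$ contribute $O(e^{-t/8})$ in total. The others are negligible by Corollary \ref{cor:exc}. This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:high}}
Define $\theta$ and $\rho_1$ as above, but with $\delta=1$. High in the cusps we have
\[
2\pi Z_u=-\Lap\Phi-\Lap(p_u-\Phi)+\Lap\log\|u\| .
\]
Hence \eqref{eq:model} gives
\begin{equation}\label{eq:rows}
2\pi\int\theta(1-\rho_1)\,dZ_u=\int\theta(1-\rho_1)(-\Lap\Phi)+O(te^{-t/2}).
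\end{equation}
The measure $-\Lap\Phi$ is positive. It is carried by the horocycles at the break points of $\Phi$, and on each of them its Euclidean linear density lies between $c$ and $K$.

A horoball contributes to the right side of \eqref{eq:rows} only if $Y_\xi\ge ce^{t/2}$ and $d_\xi\le t+K$. For large $t$ such a point $\xi$ is exceptional. By \eqref{eq:length} it contributes at most $Ke^{-d_\xi}$. Using the radius $t+2$ and a cutoff below $e^{t/2}$, we obtain \eqref{eq:high}.

If $u$ is Liouville, choose $\xi_j$ with $\log Y_{\xi_j}/(1+d_{\xi_j})\to\infty$. Let $y_j$ be the last break point in $\cH_{\xi_j}$, which is comparable to $Y_{\xi_j}$. Put $t_j=d_{\xi_j}+\log y_j+K_1$, with $K_1$ large. Then $d_{\xi_j}=o(t_j)$, and $D_{t_j-4}$ contains a segment of Euclidean length $y_j$ of the horocycle at height $y_j$. Apply \eqref{eq:rows} with the radius $t_j-2$ and a cutoff above $e^{t_j/2}$. This gives
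\[
N(t_j,u)-N^{\low}(t_j,u)\ge c\,e^{t_j-d_{\xi_j}}-Kt_je^{t_j/2},
\]
which proves the last assertion. \qed

\section{An irreducible example and an open question}\label{sec:example}

In this section we show that strong irreducibility cannot be weakened to irreducibility.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $C'\to C$ be a connected unramified double cover. It carries a nonzero anti-invariant holomorphic one-form. Let $F$ be a primitive of this form on $\HH$, so that $F\circ\gamma=\pm F+c_\gamma$. The vector $(e^F,e^{-F})$ transforms under a representation of $\Gamma$ by diagonal and antidiagonal matrices. It spans a line subbundle $\cE$ of degree zero. The harmonic function $h=\operatorname{Re}F$ has nonzero periods on $C'$. So the coordinate axes are the only lines invariant under $\pi_1(C')$. They are exchanged by $\Gamma$, and the representation is irreducible.

We have $\Lap h^2=2|\nabla h|^2$ and $\Lap h^4=12h^2|\nabla h|^2$, where $|\nabla h|^2$ is a nonzero continuous function on $C$. Green's formula gives $ct\le S_th^2\le Kt$ and $S_th^4\le Kt^2$ for large $t$, with constants depending on the center. By H\"older's inequality, $c\sqrt t\le S_t|h|\le K\sqrt t$. The logarithm of the norm of parallel transport from the center is $|h|+O(1)$, so $\Lambda=0$. The error in \eqref{eq:main} is therefore a constant multiple of $N(t,u)/\vol(D_t)$.

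Outside two lines we can write $u=(1,-w)$ with $w\ne0$. The function $\log|e^F-we^{-F}|-|h|$ is bounded in $L^1$ on all unit discs. This follows from the compactness of $C$ and the fact that $F$ is not constant. Jensen's formula, averaged over a unit interval of radii, now gives
\[
\int_1^T\frac{N(t,u)}{\vol(D_t)}\,dt\ \ge\ c\sqrt T
\]
for large $T$. So the integrand is not $O(t^{-a})$ for any $a>1/2$.
\end{proof}

It remains open whether Theorem \ref{thm:1} holds with $\beta=1$ when $\cW$ is strongly irreducible and $\Lambda$ is multiple. Our argument loses in two places: the logarithm in \eqref{eq:SK} and the additive error in \eqref{eq:recursion}. Both enter only through Lemma \ref{lem:decay}. An exponential bound in that lemma would give the power saving, together with the criterion of Theorem \ref{thm:2}(3), with no other change in the proof.

\end{document}
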